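# TDMA is Within a Logarithmic Factor of the All-unicast Sum-DoF of Time-Varying TIM for Every Topology, and Within Four DoF for Almost Every Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that orthogonal access is nearly optimal for the all-unicast sum degrees of freedom (DoF) of every topological interference management (TIM) problem with time-varying channels. If TDMA achieves $\nu$ sum-DoF in a network with $N$ destinations, then no scheme achieves more than $\nu(1+\ln(N/\nu))$, even with non-linear codes and fully cooperating sources. The bound is best possible up to a constant factor. For almost all $K\times K$ topologies the gap is additive: TDMA achieves about $2\log_2K$ DoF, and no scheme achieves more than four DoF beyond TDMA. The logarithmic bound extends to arbitrary link strengths, where the baseline is power control with interference treated as noise.

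## I. Introduction

The TIM problem [2] asks for the DoF of a partially connected wireless network whose sources know the topology but not the channel coefficients. One of its guiding questions is how much is lost by using TDMA, which serves only non-interfering links at the same time. Existing answers concern special families of topologies, such as one-dimensional convex networks [3]. We give an answer for all topologies when the channel varies in time.

### A. Chordal Bipartite Networks [1]

Yi, Sun, Jafar and Gesbert [1] consider the all-unicast setting, in which every link carries its own message. They prove that TDMA achieves the whole DoF region exactly when the topology is chordal bipartite, for both constant and time-varying channels.

A single chordless cycle of length six puts a network outside this class, so almost every large network lies outside it. For these networks, [1] does not bound how much TDMA loses. Its converse, which rests on acyclic demand graphs, is also far from TDMA on typical networks. In a random $K\times K$ topology, an acyclic set of messages on disjoint links has size $O(\log K)$. These bounds therefore allow a sum-DoF of order $K/\log K$, while TDMA achieves $O(\log K)$.

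### B. Beyond Chordal Bipartite Networks

For time-varying channels, Naderializadeh and Avestimehr [4] give outer bounds and repetition schemes that meet for several classes of networks. Linear schemes are analyzed through matroid union in [5]. Source cooperation is studied in [6], and linear cooperation is shown not to help in Wyner networks in [7]. Davoodi and Jafar introduce the aligned images method in [8]. In [9] they use it to show that time variation can reduce the DoF of TIM, for example from $1/2$ to $4/9$ per user.

With unequal link strengths, the natural simple scheme is power control with interference treated as noise (TIN). It is optimal when interference is sufficiently weak [10], [11]. The result closest to ours is that of Chan, Wang and Jafar [12]. They find the largest gain of cooperation over TIN in three weak-interference regimes, and in the largest of these the gain is $\Theta(\log K)$.

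Random instances have mainly been studied in index coding [13]. There, graph coloring is order-optimal among scalar linear codes [14]. We know of no published converse of comparable strength for arbitrary codes, in either index coding or TIM.

### C. Summary of Contribution

Let $\nu$ be the sum-DoF of TDMA. For time-varying channels we prove the following.

1. **Every topology.** The sum-DoF is at most $\nu(1+\ln(N/\nu))$, even if the sources cooperate (Theorem 1).
2. **Worst topologies.** This order is attained by repetition coding, without cooperation (Theorem 2).
3. **Almost every topology.** The sum-DoF is at most $\nu+4$ (Theorem 3).
4. **Arbitrary link strengths.** TIN with the best source–destination pairing is within a factor $1+\ln N$ of full cooperation (Theorem 4).

All the converses follow from one lemma. A destination may be replaced by a list of leading digits of the individual signals that it hears. This list determines its message, and it carries no more information than the signal levels it occupies. Now take any set of destinations and consider the digits that appear in only one of their lists. In each time slot, these digits form a TDMA or TIN schedule.

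## II. System Model

### A. Topological Interference Management with Time-Varying Channels

There are sources $S_1,\dots,S_M$ and destinations $D_1,\dots,D_N$, each with one antenna. Destination $D_j$ hears the sources in a set $\mathcal N_j$ and receives

$$Y_j(t)=\sum_{i\in\mathcal N_j}P^{\alpha_{ji}/2}h_{ji}(t)X_i(t)+Z_j(t).$$

Inputs have average power at most one, and the noise is i.i.d. $\mathcal{CN}(0,1)$. In TIM, $\alpha_{ji}=1$ on every link. In Theorem 4 the exponents $\alpha_{ji}\ge0$ are arbitrary.

We use the bounded density model of [8], [9]. There are constants $\Delta$ and $f$, independent of $P$ and of the block length, such that:

- $1/\Delta\le|h_{ji}(t)|\le\Delta$;
- any $k$ of the coefficients $h_{ji}(t)$ have joint density at most $f^k$, conditionally on all the others.

Independent fading with a bounded density on an annulus is one example. Another is a known constant channel perturbed by arbitrarily small i.i.d. errors, uniform on a disc whose radius does not depend on $P$.

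Each destination knows its incoming coefficients. The sources know the topology, the exponents and the law of the channel. Messages and inputs are independent of the channel realization and the noise. Logarithms are to base two, except for $\ln$.

### B. Key Definitions

**Definition 1 (Sum-DoF).** The sum-DoF is $\limsup_{P\to\infty}C_\Sigma(P)/\log P$, where $C_\Sigma$ is the sum capacity. We write $d_\Sigma$ for its value in the all-unicast setting. We write $d_\Sigma^{\rm co}$ for its value when each $D_j$ wants one independent message $W_j$ and all sources know all messages. For general exponents, these are the generalized DoF.

Grouping messages by destination gives $d_\Sigma\le d_\Sigma^{\rm co}$.

**Definition 2 (TDMA).** A set of disjoint links is an *induced matching* if the topology has no other link between their endpoints. TDMA shares time among induced matchings. Its sum-DoF is the largest size $\nu$ of an induced matching.

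**Definition 3 (TIN).** Choose a set $J$ of destinations and distinct sources $i(j)\in\mathcal N_j$ for $j\in J$. Let $S_{i(j)}$ transmit to $D_j$ with power $P^{-q_j}$, where $q_j\ge0$. Treating interference as noise achieves

$$\sum_{j\in J}\Big(\alpha_{j\,i(j)}-q_j-\max_{k\in J\setminus\{j\}:\ i(k)\in\mathcal N_j}\big(\alpha_{j\,i(k)}-q_k\big)_+\Big)_+ .\tag{1}$$

Here $x_+=\max(x,0)$, and an empty maximum is zero. Let $T(\alpha)$ be the largest value of (1).

## III. Main Results

**Theorem 1.** *For every topology with at least one link,*

$$\nu\ \le\ d_\Sigma\ \le\ d_\Sigma^{\rm co}\ \le\ \sum_{k=1}^N\min\Big(1,\frac\nu k\Big)\ \le\ \nu\Big(1+\ln\frac N\nu\Big).$$

*Proof.* See Section V-B.

The bound also gives an approximation of the DoF region of TIM with source cooperation, the problem studied in [6].

**Corollary 1.** *Suppose some scheme, with or without cooperation, delivers $d_j$ DoF to $D_j$ for every $j$. Then TDMA delivers $d_j/(1+\ln N)^2$ DoF to $D_j$ for every $j$.*

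*Proof.* See Section V-B.

The logarithm in Theorem 1 cannot be removed.

**Theorem 2.** *There is an absolute constant $c>0$ such that, for all integers $4\le\nu_0\le K$, some $K\times K$ topology has $\nu\le\nu_0$ and*

$$d_\Sigma\ge c\,\nu_0\Big(1+\ln\frac K{\nu_0}\Big).$$

*Proof.* See Section V-C.

Such topologies are rare.

**Theorem 3.** *Choose one of the $2^{K^2}$ topologies with $K$ sources and $K$ destinations uniformly at random. Let $r$ be the largest integer with $r2^r\le2.6K^2$, so that $r=2\log K-\log\log K+O(1)$. With probability tending to one as $K\to\infty$,*

$$r\le\nu\le d_\Sigma\le d_\Sigma^{\rm co}\le r+4 .$$

*Proof.* See Section V-D.

The next example shows that Theorem 1 needs time variation. It uses the set systems of Frankl and Wilson [15], in the manner of [13].

**Example 1.** Fix a prime $p$ and let $q\to\infty$. Index the sources and the destinations by the subsets of $\{1,\dots,q\}$ of size $p^2-1$. Link $A$ and $B$ when $|A\cap B|\equiv-1\pmod p$.

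Over any field, a matrix whose entries are a polynomial of degree less than $p$ in $|A\cap B|$ has rank at most

$$\rho=\sum_{k<p}\binom qk=O\big(N^{1/(p+1)}\big).$$

Over $\mathbb F_p$, the topology matrix is $1-(|A\cap B|+1)^{p-1}$. An induced matching gives an identity submatrix, so $\nu\le\rho$. Theorem 1 then gives $d_\Sigma^{\rm co}=O(N^{1/(p+1)}\log N)$.

The real matrix $\prod_{s=1}^{p-1}(|A\cap B|+1-sp)$ is non-zero on the diagonal and vanishes on every other link. Factoring it gives beamforming and combining vectors over $\rho$ slots. On a *constant* channel they achieve $N/\rho$ sum-DoF.

Thus, for any $\epsilon>0$, time variation can reduce the sum-DoF from at least $N^{1-\epsilon}$ to at most $N^\epsilon$.

**Remark 1.** Unless $\mathrm{NP}=\mathrm{ZPP}$, the largest induced matching of a bipartite graph on $K$ vertices cannot be approximated in polynomial time within $K^{1-\epsilon}$, for any $\epsilon>0$ [16]. By Theorem 1, the same is true of $d_\Sigma$ and $d_\Sigma^{\rm co}$.

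Finally, we remove the restriction to equal link strengths.

**Theorem 4.** *For every topology and all exponents $\alpha_{ji}\ge0$,*

$$T(\alpha)\le d_\Sigma\le d_\Sigma^{\rm co}\le(1+\ln N)\,T(\alpha).$$

*Proof.* See Section V-B.

**Remark 2.** Unlike [12], Theorem 4 places no condition on the exponents. Its baseline also differs, because it may choose which source serves each destination. We show below that $T(\alpha)=\nu$ in TIM, so by Theorem 2 the factor is of the best possible order.

## IV. Conclusion

On time-varying channels, the largest possible gain in all-unicast sum-DoF over TDMA is $\Theta(\log N)$, with or without source cooperation. On almost every topology the gain is at most four DoF. The polynomial gains of interference alignment in this setting depend on the channel staying constant over several slots.

Two questions lie outside these results. Our baseline may use any link, so we do not compare the optimum with TDMA restricted to a prescribed set of links. Also, the sum-DoF of a random topology with constant channels remains open, as does the corresponding index coding problem.

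## V. Proofs

### A. Preliminaries

Fix a large $P$ and an achievable rate tuple for the cooperative network. Take a code whose length $n$ is large enough that the error terms in Fano's inequality are at most $n$. We write $A\lesssim B$ if

$$A\le B+Cn\log\log P,$$

where $C$ depends only on $M,N,\alpha,\Delta,f$. Such errors do not affect DoF.

For $x\in\mathbb C$ and an integer $k\ge0$, let $[x]_k$ be the dyadic square of side $2^{-k}$ that contains $x$. Put

$$\Omega=([X_i(t)]_0)_{i,t},\qquad a_{ji}=\Big\lceil\frac{\alpha_{ji}}2\log P\Big\rceil,\qquad L=\max a_{ji}.$$

The power constraint gives $H(\Omega)=O(n)$.

A *floor* is a vector $\lambda\in\{0,\dots,L\}^n$, and $|\lambda|=\sum_t\lambda(t)$. The *view* of $D_j$ above $\lambda$ is

$$V_j(\lambda)=\Big([X_i(t)]_{(a_{ji}-\lambda(t))_+}\Big)_{i\in\mathcal N_j,\ t\le n}.$$

It lists, separately for each source, the digits that reach $D_j$ above amplitude $2^{\lambda(t)}$. Raising the floor makes the view coarser.

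**Lemma 1.** *There is a discrete random variable $\Theta$ with $H(\Theta)\lesssim0$ that determines $\Omega$ and floors $\lambda_1,\dots,\lambda_N$, such that the views $V_j=V_j(\lambda_j)$ satisfy:*

*(a) $H(W_j\mid V_j,\Theta)\lesssim0$.*

*(b) For every floor $\lambda'\ge\lambda_j$ determined by $\Theta$,*

$$H(V_j\mid V_j(\lambda'),\Theta)\lesssim2\,\mathbb E\big(|\lambda'|-|\lambda_j|\big).$$

The proof is in Section V-E. Write $V_J=(V_j)_{j\in J}$ and $[N]=\{1,\dots,N\}$. By (a) and the independence of the messages,

$$n\sum_jR_j\lesssim H(V_{[N]}\mid\Theta).\tag{2}$$

For a set $A$ of destinations, let $\deg_A(i)$ be the number of them that hear $S_i$. The following converse is proved in Section V-F.

**Lemma 2.** *Consider TIM. Let $m\ge1$ be an integer and $\tau\ge1$ a real number. Suppose every set $A$ of $m$ destinations satisfies*

$$\sum_{i=1}^M\Big(1-\frac{\deg_A(i)}\tau\Big)_+\le m\Big(1-\frac1\tau\Big).\tag{3}$$

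*Then $d_\Sigma^{\rm co}\le m$.*

### B. Proofs of Theorem 1, Theorem 4 and Corollary 1

The lower bounds are achieved by the schemes in Definitions 2 and 3.

**Private digits form a TIN schedule.** We claim that for every $J\subseteq[N]$,

$$\sum_{j\in J}H(V_j\mid V_{J\setminus\{j\}},\Theta)\lesssim n\,T(\alpha)\log P.\tag{4}$$

For $j\in J$ and $i\in\mathcal N_j$, define

$$q_{ji}(t)=\max_{k\in J\setminus\{j\}:\ i\in\mathcal N_k}\big(a_{ki}-\lambda_k(t)\big)_+,\qquad
\delta_j(t)=\max_{i\in\mathcal N_j}\big(a_{ji}-\lambda_j(t)-q_{ji}(t)\big)_+ .$$

These are determined by $\Theta$, and $\lambda_j+\delta_j$ is a floor.

The pair $(V_{J\setminus\{j\}},\Theta)$ determines $[X_i(t)]_{q_{ji}(t)}$. Since $(a_{ji}-\lambda_j(t)-\delta_j(t))_+\le q_{ji}(t)$, it determines $V_j(\lambda_j+\delta_j)$. Lemma 1(b) gives

$$H(V_j\mid V_{J\setminus\{j\}},\Theta)\lesssim2\,\mathbb E\sum_t\delta_j(t).\tag{5}$$

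Fix a value of $\Theta$ and a slot $t$, and omit $t$ from the notation. Let $J'=\{j\in J:\delta_j>0\}$. For $j\in J'$, let $i(j)$ attain the maximum defining $\delta_j$, and put $q_j=q_{j\,i(j)}$.

The sources $i(j)$ are distinct. Indeed, $i(j)=i(k)=i$ with $j\ne k$ would give $a_{ji}-\lambda_j>a_{ki}-\lambda_k$, and also the reverse inequality.

By construction,

$$a_{j\,i(j)}-q_j=\lambda_j+\delta_j,$$

and for $k\in J'\setminus\{j\}$ with $i(k)\in\mathcal N_j$,

$$\big(a_{j\,i(k)}-q_k\big)_+\le\lambda_j .$$

So in (1), with $a$ in place of $\alpha$, the term of each $j\in J'$ is at least $\delta_j$. The function $T$ is positively homogeneous, and rounding the exponents up raises each term of (1) by at most one. Hence

$$\sum_{j\in J}\delta_j\le T(a)\le\tfrac12T(\alpha)\log P+N .$$

Together with (5), this proves (4).

**Averaging.** Following Han [17], let $g_k$ be the average of $H(V_J\mid\Theta)$ over all sets $J$ of size $k$. The average of the left side of (4) over these sets is $k(g_k-g_{k-1})$. Therefore

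$$g_k-g_{k-1}\lesssim\frac{T(\alpha)}k\,n\log P.\tag{6}$$

Summing over $k$ and using (2) proves Theorem 4.

**Equal link strengths.** In TIM we have $T(\alpha)=\nu$. An induced matching with all $q_j=0$ shows $T(\alpha)\ge\nu$.

For the reverse inequality, the term of $j$ in (1) is the measure of the set of $x\in[0,1]$ such that $1-q_j>x$, while $1-q_k\le x$ for every other selected source $i(k)$ heard by $D_j$. For each fixed $x$, the links with this property form an induced matching. Integrating over $x$ gives $T(\alpha)\le\nu$.

Lemma 1(b) with $\lambda'\equiv L$ gives $H(V_j\mid\Theta)\lesssim n\log P$. So the coefficient in (6) may be replaced by $\min(1,\nu/k)$. Summing over $k$, and using $\sum_{k=\nu+1}^N1/k\le\ln(N/\nu)$, proves Theorem 1.

**The region.** For weights $w_j\ge0$, let $\nu_w$ be the largest total weight of the destinations of an induced matching. Let $\nu(x)$ be the TDMA value of the network restricted to the destinations with $w_j>x$. Applying Theorem 1 to these networks gives

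$$\sum_jw_jd_j=\int_0^\infty\sum_{j:\,w_j>x}d_j\,dx\le(1+\ln N)\int_0^\infty\nu(x)\,dx .$$

If $\nu(x)\ge k$, then $x\le\nu_w/k$. The last integral is therefore at most $\sum_{k=1}^N\nu_w/k$, and

$$\sum_jw_jd_j\le(1+\ln N)^2\nu_w\qquad\text{for all }w\ge0.$$

The TDMA region is a down-closed polytope on which the maximum of $\sum_jw_jd_j$ is $\nu_w$. Corollary 1 follows by separation. ∎

### C. Proof of Theorem 2

For each $h\ge1$ we construct a topology with at most $2^{151h}$ nodes on each side, $\nu\le4$ and $d_\Sigma\ge h/2$.

This suffices. If $K/\nu_0<2^{151}$, use $\nu_0$ disjoint links. Otherwise use $\lfloor\nu_0/4\rfloor$ disjoint copies of the construction, with $h=\lfloor\log(K/\nu_0)/151\rfloor$. In both cases, add isolated nodes as needed.

**A colored tree.** Take the $h$-regular tree with one edge of each color $1,\dots,h$ at every vertex. Write $c(e)$ for the color of an edge $e$.

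Let $\mathcal T(e)$ be the union of all paths that begin with $e$ and have strictly decreasing colors. Let $\partial e$ be the set of edges outside $\mathcal T(e)$ that have an endpoint in it. For a vertex $v$ of $\mathcal T(e)$, let $c_e(v)$ be the last color on the path that ends at $v$. In particular, $c_e(v)=c(e)$ at both endpoints of $e$.

Extending decreasing paths gives two facts.

- **(F1)** The edges of $\mathcal T(e)$ at $v$ are exactly those of color at most $c_e(v)$.
- **(F2)** If $e^*$ is an edge of $\mathcal T(e)$, then $\mathcal T(e^*)\subseteq\mathcal T(e)$. Moreover, $c_e=c_{e^*}$ on $\mathcal T(e^*)$, except possibly at the endpoints of $e^*$.

**Claim.** *There are no edges $e_1,\dots,e_5$ and distinct edges $f_1,\dots,f_5$ such that $f_b\in\partial e_a$ exactly when $a\ne b$.*

Suppose there are. Any two of the trees $\mathcal T(e_a)$ are both touched by three of the edges $f_b$. Disjoint subtrees are joined by at most one edge, so these two trees intersect.

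Pairwise intersecting subtrees of a tree have a common vertex (the Helly property). By (F1), the five trees then share an edge of color 1. Let $e^*=\{u,u'\}$ be a shared edge of largest color. By maximality and (F1),

$$\min_ac_{e_a}(u)=\min_ac_{e_a}(u')=c(e^*).$$

At each of $u$ and $u'$, select one index minimizing $c_{e_a}$ and one maximizing it. At most four indices are selected, so let $b$ be an unselected one. By (F2), at every vertex $v$ of $\mathcal T(e^*)$,

$$\min_{a\ne b}c_{e_a}(v)=c_{e^*}(v),\qquad \max_{a\ne b}c_{e_a}(v)\ge c_{e_b}(v).\tag{7}$$

The intersection $\bigcap_{a\ne b}\mathcal T(e_a)$ is connected and contains $\mathcal T(e^*)$. By (F1) and the first part of (7), it equals $\mathcal T(e^*)$.

The edge $f_b$ touches each of these four trees. By the Helly property it has an endpoint $v$ in $\mathcal T(e^*)$. It belongs to none of the four, so (F1) and the second part of (7) give $c(f_b)>c_{e_b}(v)$. Hence $f_b\in\partial e_b$. This contradiction proves the claim.

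**A finite quotient.** We choose generic generators, as in girth arguments for Cayley graphs [18]. Call a word in the colors *short* if it is a concatenation of at most 20 strictly monotone runs. There are at most $2^{20(h+1)}$ short words, each of length at most $20h$. Cancelling equal adjacent letters keeps a word short.

Let $q=2^{50h}$. Over $\mathbb F_q$, put

$$U(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad Q=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \gamma_r=U(x_r)\,Q\,U(x_r).$$

In characteristic two, each $\gamma_r$ is an involution in $\Gamma=\mathrm{SL}_2(\mathbb F_q)$.

Let $r_1\cdots r_k$ be a non-empty word with no equal adjacent letters. The lower-left entry of $\gamma_{r_1}\cdots\gamma_{r_k}$ is a polynomial in $x_1,\dots,x_h$. Its top-degree part is $\prod_{s<k}(x_{r_s}+x_{r_{s+1}})$, which is non-zero. The product of these polynomials over all such short words has degree less than $20h\cdot2^{20(h+1)}<q$. We can therefore choose $x_1,\dots,x_h\in\mathbb F_q$ so that none of them vanishes.

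Form the graph on $\Gamma$ with an edge $\{v,v\gamma_r\}$ of color $r$ for each $v$ and $r$. The colored tree covers each component. By our choice, distinct tree vertices joined by a walk with a short color word have distinct images.

Any two vertices of $\mathcal T(e)\cup\partial e$ are joined by a walk with at most four runs. Hence the covering map is injective on every connected union of at most five such subtrees. Define $\mathcal T(e)$ and $\partial e$ in the finite graph as the images of the corresponding sets in the tree.

**The network.** Create a source $S_e$ and a destination $D_e$ for each edge $e$ of the finite graph. There are $h|\Gamma|/2\le2^{151h}$ edges. Let $D_e$ hear $S_f$ exactly when $f\notin\partial e$.

Suppose the links $(S_{f_a},D_{e_a})$, $a=1,\dots,5$, form an induced matching. The relations $f_b\in\partial e_a$, for $a\ne b$, form a connected bipartite graph. Lift the ten edges to the colored tree, preserving the relations along a spanning tree of this bipartite graph.

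The five lifted subtrees $\mathcal T(e_a)\cup\partial e_a$ have a connected union, which contains all the lifted $f_b$. The covering map is injective on this union. So the lifts also satisfy $f_b\in\partial e_a$ exactly when $a\ne b$, contrary to the claim. Thus $\nu\le4$.

**The scheme.** We use a repetition scheme of the kind studied in [4]. A block has one slot for each vertex of $\Gamma$. Source $S_f$ sends one symbol, intended for $D_f$, in both endpoint slots of $f$, and is otherwise silent.

Destination $D_e$ recovers the symbols of all edges of $\mathcal T(e)$ in increasing order of color. Each such edge $f$ has an endpoint $v$ with $c_e(v)=c(f)$. By (F1), in slot $v$ the destination hears only $f$ and edges of $\mathcal T(e)$ of smaller color. It subtracts its estimates of the latter and divides by the channel coefficient.

This gives the symbol of $e$ in Gaussian noise whose variance is bounded independently of $P$. Every message therefore achieves $1/|\Gamma|$ DoF, and $d_\Sigma\ge h/2$. ∎

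### D. Proof of Theorem 3

The Appendix shows that $\nu\ge r$ with probability tending to one. For the converse, put

$$m=r+4,\qquad z=\frac{m2^m}{eK},\qquad \tau=\frac{\log z}{\log m}.$$

By the choice of $r$, we have $m2^m>20.8K^2$. Also $z^{1/\tau}=m$, and $\tau\ge1$ for large $K$.

Fix a set $A$ of $m$ destinations. The degrees $\deg_A(i)$ are independent $\mathrm{Bin}(m,1/2)$ variables, and

$$\mathbb E\,z^{(1-\deg_A(i)/\tau)_+}\le1+z\,\mathbb E\,m^{-\deg_A(i)}=1+z2^{-m}\Big(1+\frac1m\Big)^m\le1+\frac mK .$$

By Markov's inequality, (3) fails for $A$ with probability at most

$$e^m(z/m)^{-m}=(e^2K/2^m)^m.$$

There are at most $(eK/m)^m$ choices of $A$. So (3) fails for some $A$ with probability at most

$$\Big(\frac{e^3K^2}{m2^m}\Big)^m\le\Big(\frac{e^3}{20.8}\Big)^m.$$

This tends to zero because $e^3<20.1$. Lemma 2 completes the proof. ∎

### E. Proof of Lemma 1

The first step is an aligned images estimate in the style of [8], with the competing codewords sorted by their distance in each slot. For arbitrary codes, it plays the role that the matroid union formula plays for linear codes in [5].

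Let $G$ denote all channel coefficients, and let $\mathsf h$ denote differential entropy. Fix $j$.

**Step 1: a lower bound given the message.** Let $X'$ be an independent copy of the inputs $X$, conditionally on $(W_j,\Omega)$. Put

$$\xi_i(t)=P^{\alpha_{ji}/2}\big(X_i(t)-X_i'(t)\big),\qquad b(t)=\sum_{i\in\mathcal N_j}h_{ji}(t)\xi_i(t).$$

The density of $Y_j$ given $(W_j,\Omega,G)$, evaluated at the actual output, is $\pi^{-n}\mathbb E_{X'}e^{-\|Z_j+b\|^2}$. Apply Jensen's inequality to the average over $(G,Z_j)$, with $(X,W_j)$ fixed. Since $\mathbb E_{Z_j}e^{-\|Z_j+b\|^2}=2^{-n}e^{-\|b\|^2/2}$, we obtain

$$\mathsf h(Y_j\mid W_j,G)\ge\mathsf h(Y_j\mid W_j,\Omega,G)\ge-\mathbb E_{X,W_j}\log\mathbb E_{X'}\mathbb E_G\,e^{-\|b\|^2/2}.\tag{8}$$

Given $X$ and $X'$, let $\lambda(t)$ be the least non-negative integer with $\max_i|\xi_i(t)|\le2^{\lambda(t)+1}$. The two inputs have the same $\Omega$, so $\lambda(t)\le L$.

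In each slot with $\lambda(t)\ge1$, choose $i$ with $|\xi_i(t)|>2^{\lambda(t)}$. Condition on all coefficients except the chosen $h_{ji}(t)$, and integrate over these. The density bound and the identity $\int_{\mathbb C}e^{-|x\xi+y|^2/2}\,dx=2\pi/|\xi|^2$ give

$$\mathbb E_G\,e^{-\|b\|^2/2}\le C_0^n\,4^{-|\lambda|},\qquad C_0=\max(1,2\pi f).\tag{9}$$

Call two values of $V_j(\lambda)$ *neighbors* if their corresponding squares are at most four grid steps apart in each direction. This relation is symmetric, and each value has at most $81^{Mn}$ neighbors.

For the floor just defined, the views of $X$ and $X'$ are neighbors. When $a_{ji}>\lambda(t)$, this follows from $|X_i(t)-X_i'(t)|\le4\cdot2^{\lambda(t)-a_{ji}}$. Otherwise the two squares coincide.

Now let $\lambda$ be any fixed floor. Let $\mu_\lambda$ be the conditional probability, given $(W_j,\Omega)$, of the actual value of $V_j(\lambda)$. Let $\mu_\lambda^+$ be the conditional probability of the set of its neighbors. Counting neighbors gives $\mathbb E(\mu_\lambda^+/\mu_\lambda)\le81^{Mn}$. Therefore $\Lambda=\sum_\lambda\mu_\lambda^+/\mu_\lambda$ satisfies

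$$\mathbb E\log\Lambda\le\log\big((L+1)^n81^{Mn}\big)\lesssim0 .$$

By (9),

$$\mathbb E_{X'}\mathbb E_G\,e^{-\|b\|^2/2}\le C_0^n\sum_\lambda4^{-|\lambda|}\mu_\lambda^+\le C_0^n\,\Lambda\,\max_\lambda4^{-|\lambda|}\mu_\lambda .$$

Let $\lambda_j$ attain this maximum, with ties broken in a fixed order. It is a function of $(X,W_j)$. Do this for every $j$, and set

$$\Theta=(\Omega,\lambda_1,\dots,\lambda_N).$$

Then $H(\Theta)\le O(n)+Nn\log(L+1)\lesssim0$.

For each value of $(W_j,\Omega,\lambda_j)$, the probabilities $\mu_{\lambda_j}$ form a distribution on the possible views. Cross-entropy is at least entropy, so

$$\mathbb E(-\log\mu_{\lambda_j})\ge H(V_j\mid W_j,\Omega,\lambda_j)\ge H(V_j\mid W_j,\Theta).$$

Substituting in (8) gives

$$H(V_j\mid W_j,\Theta)+2\,\mathbb E|\lambda_j|\lesssim\mathsf h(Y_j\mid W_j,G).\tag{10}$$

**Step 2: an upper bound on the output entropy.** Let $\lambda'$ be any floor determined by $\Theta$. From $(V_j(\lambda'),\Theta,G)$, estimate $Y_j(t)$ by replacing each input with a corner of its square. The conditional mean squared error is $O(4^{\lambda'(t)})$. The Gaussian maximum entropy bound gives

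$$\mathsf h(Y_j\mid V_j(\lambda'),\Theta,G)\le2\,\mathbb E|\lambda'|+O(n).$$

Removing the conditioning on $(V_j(\lambda'),\Theta)$ costs at most their joint entropy. Hence

$$\mathsf h(Y_j\mid G)\lesssim H(V_j(\lambda')\mid\Theta)+2\,\mathbb E|\lambda'|.\tag{11}$$

**Step 3: decodability.** Fano's inequality, (10) and (11) give

$$nR_j\lesssim H(V_j(\lambda')\mid\Theta)-H(V_j\mid W_j,\Theta)+2\,\mathbb E\big(|\lambda'|-|\lambda_j|\big).\tag{12}$$

Taking $\lambda'=\lambda_j$ gives $H(W_j)\lesssim I(W_j;V_j\mid\Theta)$, which implies (a).

For (b), substitute $H(V_j\mid W_j,\Theta)\ge H(V_j\mid\Theta)-nR_j$ in (12). The rates cancel, leaving

$$H(V_j\mid\Theta)-H(V_j(\lambda')\mid\Theta)\lesssim2\,\mathbb E\big(|\lambda'|-|\lambda_j|\big).$$

When $\lambda'\ge\lambda_j$, the view $V_j(\lambda')$ is a function of $(V_j,\Theta)$. The left side is then the conditional entropy in (b). ∎

### F. Proof of Lemma 2

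In TIM, $a_{ji}=L$ on every link. A *layer* is a pair $u=(t,\ell)$ with $1\le\ell\le L$. Let $x_i(u)$ be the two-bit digit that specifies $[X_i(t)]_\ell$ inside $[X_i(t)]_{\ell-1}$. In this proof, entropies are measured in units of two bits.

Fix a value of $\Theta$ and condition on it. The *listeners* of $u=(t,\ell)$ form the set

$$A_u=\{j:\ell\le L-\lambda_j(t)\},\qquad k_u=|A_u|.$$

The view $V_j$ consists of the digits $x_i(u)$ with $i\in\mathcal N_j$ and $j\in A_u$. Discard the layers with no listener, and order the rest by decreasing $k_u$.

For $j\in A_u$, let $y_j(u)$ be the entropy of the digits of $V_j$ in layer $u$, given its digits in earlier layers. Let $z_u$ be the average of $y_j(u)$ over $j\in A_u$.

**Average load.** Fix $k\in[N]$. Within a slot, $A_u$ shrinks as $\ell$ grows. So deleting from $V_j$ the layers with $k_u\le k$ amounts to raising its floor. These layers come last in our order. Lemma 1(b) and the chain rule, summed over $j$, give

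$$\mathbb E\sum_{u:\,k_u\le k}k_u(z_u-1)\lesssim0,\tag{13}$$

where the expectation is over $\Theta$.

**Entropy of a layer.** List all digits that occur in at least one view, layer by layer in the chosen order. Let $b_i(u)\in[0,1]$ be the entropy of $x_i(u)$ given its predecessors in the list. Set $b_i(u)=0$ for unlisted digits, and put $s_u=\sum_ib_i(u)$. The chain rule and the fact that conditioning reduces entropy give

$$H(V_{[N]}\mid\Theta)=\mathbb E\sum_us_u,\qquad\sum_{i\in\mathcal N_j}b_i(u)\le y_j(u)\quad(j\in A_u).$$

Suppose $k_u\le m$. Every listed digit of layer $u$ is heard by a listener, so

$$s_u\le k_uz_u\le m+m(z_u-1).$$

Suppose $k_u>m$. Let $A$ consist of the $m$ listeners with the smallest $y_j(u)$. Then $\sum_ib_i(u)\deg_A(i)\le mz_u$. By (3),

$$s_u\le\sum_i\Big(1-\frac{\deg_A(i)}\tau\Big)_++\frac1\tau\sum_ib_i(u)\deg_A(i)\le m+\frac m\tau(z_u-1).$$

**Summation.** Let $\phi(k)=m/k$ for $k\le m$, and $\phi(k)=m/(\tau k)$ for $k>m$. In both cases above,

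$$s_u\le m+\phi(k_u)\,k_u(z_u-1).$$

The function $\phi$ is positive and non-increasing. On $[N]$ it is therefore a non-negative combination of the indicators of the sets $\{1,\dots,k\}$. Taking the same combination of the inequalities (13) gives

$$\mathbb E\sum_u\phi(k_u)k_u(z_u-1)\lesssim0.$$

There are at most $nL$ layers, so $H(V_{[N]}\mid\Theta)\lesssim mnL$. In bits, this is $mn\log P+O(n)$. By (2), $d_\Sigma^{\rm co}\le m$. ∎

## Appendix

We prove the bound $\nu\ge r$ in Theorem 3 by a standard second moment calculation.

A *candidate* consists of $r$ sources, $r$ destinations and a bijection between them. Let $I$ count the candidates that are induced matchings. Since $K^2/2^r\ge r/2.6$ and $2.6<e$,

$$\mu:=\mathbb EI=(1+o(1))\frac{K^{2r}}{r!\,2^{r^2}}\ge(1+o(1))\frac{(r/2.6)^r}{r!}\longrightarrow\infty .$$

Fix one candidate and choose a second uniformly at random. Suppose they share $a$ sources and $b$ destinations. The ratio $\mathbb EI^2/\mu^2$ is the expectation of $2^{ab}$ times the indicator that they agree on their overlap. The probability of given values $a,b$ is at most

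$$(1+o(1))\binom ra\binom rb\frac{r!}{(r-a)!}\,\frac{r!}{(r-b)!}\,K^{-a-b}.$$

We split the expectation into three ranges.

- The terms with $ab=0$ contribute at most 1 in total.
- Suppose $ab>0$ and $s=(a+b)/2\le3r/4$. The term is at most $(1+o(1))(r^42^s/K^2)^s=O(r^4K^{-1/2})$. There are at most $r^2$ such terms, so they contribute $o(1)$.
- Otherwise put $k=2r-a-b<r/2$. At least $r-k$ links of the first candidate lie in the overlap. The second bijection contains them with probability at most $k!/r!$. Using $ab\le(r-k/2)^2$, the term is at most
$$(1+o(1))\,r^{2k}\,r!\,K^{k-2r}\,2^{(r-k/2)^2}\le\frac{1+o(1)}\mu\big(r^2K2^{-7r/8}\big)^k .$$
Each $k$ arises from at most $k+1$ pairs $(a,b)$, and $2^r=K^{2-o(1)}$. These terms contribute $O(1/\mu)=o(1)$.

Thus $\mathbb EI^2\le(1+o(1))\mu^2$. By Chebyshev's inequality, $I>0$ with probability tending to one. ∎

## References

[1] X. Yi, H. Sun, S. A. Jafar and D. Gesbert, "TDMA is optimal for all-unicast DoF region of TIM if and only if topology is chordal bipartite," arXiv:1501.07870.

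[2] S. A. Jafar, "Topological interference management through index coding," *IEEE Trans. Inf. Theory*, 2014.

[3] H. Maleki and S. A. Jafar, "Optimality of orthogonal access for one-dimensional convex cellular networks," *IEEE Commun. Lett.*, 2013.

[4] N. Naderializadeh and A. S. Avestimehr, "Interference networks with no CSIT: Impact of topology," *IEEE Trans. Inf. Theory*, 2015.

[5] N. Naderializadeh, A. El Gamal and A. S. Avestimehr, "Fundamental limits of non-coherent interference alignment via matroid theory," *IEEE Trans. Inf. Theory*, 2017.

[6] X. Yi and D. Gesbert, "Topological interference management with transmitter cooperation," *IEEE Trans. Inf. Theory*, 2015.

[7] A. El Gamal, "Topological interference management: Linear cooperation is not useful for Wyner's networks," arXiv:1611.01278.

[8] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, 2016.

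[9] A. G. Davoodi and S. A. Jafar, "Network coherence time matters: Aligned image sets and the degrees of freedom of interference networks with finite precision CSIT and perfect CSIR," arXiv:1705.02775.

[10] C. Geng, N. Naderializadeh, A. S. Avestimehr and S. A. Jafar, "On the optimality of treating interference as noise," *IEEE Trans. Inf. Theory*, 2015.

[11] C. Geng, H. Sun and S. A. Jafar, "On the optimality of treating interference as noise: General message sets," *IEEE Trans. Inf. Theory*, 2015.

[12] Y.-C. Chan, J. Wang and S. A. Jafar, "Toward an extremal network theory: Robust GDoF gain of transmitter cooperation over TIN," *IEEE Trans. Inf. Theory*, 2020.

[13] E. Lubetzky and U. Stav, "Nonlinear index coding outperforming the linear optimum," *IEEE Trans. Inf. Theory*, 2009.

[14] A. Golovnev, O. Regev and O. Weinstein, "The minrank of random graphs," *IEEE Trans. Inf. Theory*, 2018.

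[15] P. Frankl and R. M. Wilson, "Intersection theorems with geometric consequences," *Combinatorica*, 1981.

[16] P. Chalermsook, B. Laekhanukit and D. Nanongkai, "Graph products revisited: Tight approximation hardness of induced matching, poset dimension and more," *Proc. ACM-SIAM SODA*, 2013.

[17] T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Information and Control*, 1978.

[18] A. Gamburd, S. Hoory, M. Shahshahani, A. Shalev and B. Virág, "On the girth of random Cayley graphs," *Random Structures & Algorithms*, 2009.
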